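\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Band Edge Localization\\ for Random Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Schr\"odinger operator on the plane whose magnetic field is a strong periodic field plus a random one. Erd\H os and Hasler proved that the edges of its Landau bands are Anderson localized. We give a short proof of their theorem. One inequality, obtained from the commutation relation of the ladder operators, yields both the spectral gaps and the initial decay estimate. The localized window does not depend on the strength of the field, and the eigenfunctions decay on the magnetic length.
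\end{abstract}

\section{Introduction}

In a constant magnetic field of strength $B_0$, the spectrum of the planar Schr\"odinger operator consists of the Landau levels $(2n+1)B_0$. When a stationary random field is added, each level spreads into a band. Erd\H os and Hasler \cite{EH} proved that the edges of these bands are localized if the background field is strong. They had earlier treated the bottom of the spectrum \cite{EH2} and the lattice model \cite{EH3}.

The proof in \cite{EH} quotes the Wegner estimate of \cite{EH2} and proceeds as follows. The gaps are located by a parametrix built from the constant field resolvent, which requires bounds on confluent hypergeometric functions. Decay comes from a separate Combes--Thomas estimate. Since Dirichlet boxes have edge states in the gaps, a further probabilistic argument transfers this decay from an auxiliary operator on the plane to the boxes. Finally, the multiscale analysis of \cite{S,EH2} is invoked at an initial scale that grows with the field.

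We keep the Wegner estimate and replace these steps by means of two observations.

First, commuting the operator with an annihilation operator lowers the Landau index by one, even for a variable field. After $n+1$ such steps the operator is coercive. The argument is algebraic, so it survives conjugation with an exponential weight. It gives the gaps and decay at a rate of order $\sqrt{B_0}$ at the same time.

Second, it is enough to estimate solutions of the eigenvalue equation instead of Green functions of boxes. Edge states then play no role in the initial estimate. Since $e^{-c\sqrt{B_0}}$ beats every power of $B_0$, the induction can start at a scale independent of the field. It is short enough to be written out in full.

The tools have a history. The commutation method is due to Deift \cite{D}, and ladder operators were applied to variable fields in \cite{I,RT}. Exponential weights go back to \cite{CT}. For smooth semiclassical fields, decay on the magnetic length was obtained by other methods in \cite{K,F}. For random potentials, a decay rate growing with the field was used to start the multiscale analysis in \cite{CH,W}. Our induction on pairs of boxes and its conclusion follow von Dreifus and Klein \cite{DK}, and the use of concentric squares is a form of Chulaevsky's radial descent \cite{Ch}. The trial state argument and the union bound at the initial scale are as in \cite{EH}.

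\section{Model and Statement of Results}

Let $H=\Pi^2+V$ on $L^2(\R^2)$, where $\Pi=-i\nabla-A$ and $\nabla\times A=B$. The random field is
$$
B_\omega(x)=B_{\rm det}(x)+\mu\sum_{k\ge0}\ \sum_{z\in(2^{-k}\Z)^2}\omega^{(k)}_z\,u\big(2^k(x-z)\big),\qquad 0<\mu\le1 .
$$
Hypothesis $({\rm A}_\tau)$ of \cite{EH} consists of the following conditions.

\begin{itemize}
\item[(i)] $B_{\rm det}$ and $V$ are $\Z^2$-periodic, $0<2b_0\le B_{\rm det}\le(K_0-1)b_0$ with $K_0>3$, and $\|V\|_\infty\le b_0/4$.

\item[(ii)] $u\in C_0^1(\R^2)$, $0\le u\le1$, and $\sum_{z\in\Z^2}u(\cdot-z)$ is at least $c_u>0$ and has supremum $1$. Either $u=1$ for $|x|_\infty\le\frac12-\delta$ and $u=0$ for $|x|_\infty\ge\frac12+\delta$, with $0<\delta\le1/3200$; or $u(x)=\delta^2u_0(\delta x)$, where $u_0$ is supported in $[-1,1]^2$, $\int u_0=1$ and $0<\delta\le(640+32\|\nabla u_0\|_\infty^2)^{-1}$. In both cases $u$ vanishes for $|x|_\infty\ge1/\delta$.

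\item[(iii)] The $\omega_z^{(k)}$ are independent and centered, and $|\omega_z^{(k)}|\le\sigma^{(k)}:=C_{\rm ran}e^{-\rho k}$, where $\rho>\ln2$ and $\sum_k\sigma^{(k)}\le b_0$. Their densities $v^{(k)}\in C_0^2(\R)$ do not depend on $z$, and $\int|(v^{(k)})''|\le Ce^{2\rho k}$ with a fixed constant $C$.

\item[(iv)] Let $\omega_-^{(k)}$ and $\omega_+^{(k)}$ be the minimum and maximum of the support of $v^{(k)}$. The support of $v^{(0)}$ is an interval, and
$\PP\{|\omega_z^{(0)}-\omega_\pm^{(0)}|\le h\}\le c_vh^\tau$ for all $h\ge0$.
\end{itemize}

In particular $b_0\le B_\omega\le K_0b_0$. Let $\omega_\pm$ be the configurations in which all variables take their extreme values $\omega_\pm^{(k)}$, and put
\begin{gather*}
E_n^-=\inf_x\,[(2n+1)B_{\omega_-}+V],\qquad E_n^+=\sup_x\,[(2n+1)B_{\omega_+}+V],\\
K_2=\operatorname*{ess\,sup}_\omega\|\nabla B_\omega\|_\infty+\|\nabla V\|_\infty .
\end{gather*}
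By ergodicity, $\sigma(H)$ almost surely equals a fixed set $\Sigma$ \cite[Theorem 3.2]{EH2}.

\begin{theorem}\label{main}
Assume $({\rm A}_\tau)$ with some $\tau>0$. For every integer $n\ge0$ there are $c_n,U_n>0$, depending only on $n,K_0,\tau,\rho,\delta,C_{\rm ran},c_u,c_v$, such that the following holds with $\e_n=c_n\mu$ whenever
\begin{equation}\label{large}
b_0\ge U_n\,\mu^{-2}(K_2^2+1).
\end{equation}
\begin{itemize}
\item[(a)] The interval $I_n=[E_n^+-\e_n,E_{n+1}^-+\e_n]$ is non-empty. The set $\Sigma$ meets both $(E_n^+-\e_n,E_n^++\e_n)$ and $(E_{n+1}^--\e_n,E_{n+1}^-+\e_n)$, and it has no point between these two intervals.
\item[(b)] Almost surely the spectrum of $H$ in $I_n$ is pure point, and every eigenfunction with eigenvalue in $I_n$ satisfies
$|\psi(x)|\le C_\psi\exp(-\sqrt{b_0}\,|x|_\infty/50)$.
\end{itemize}
\end{theorem}

\begin{remark}
Since $K_2^2+1\le2(K_2^4+1)$, this contains the main result of \cite{EH}, Theorem 2.5, which assumes $\tau>2$ and $b_0\ge U_n(K_2^4+1)$. There $\mu$ is fixed before $\e_n$ and $U_n$ are chosen. It is not listed among the parameters, but both constants depend on it in the proof. We have made this dependence explicit.
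\end{remark}

\begin{remark}
In \cite{EH} the inequalities defining the tail probabilities are printed in reverse, in a form that no density can satisfy. Condition (iv) is the one used in the proof there, and it agrees with \cite{EH2}.
\end{remark}

We write $b=b_0$ and $\e=\e_n$. The letters $C,c$ denote positive constants depending only on the parameters listed in Theorem \ref{main}. The number $c_n\le\frac12$ is fixed in Section \ref{sec:msa}, and $U_n$ is chosen last. By \eqref{large}, for any given $C$ we may therefore assume
\begin{equation}\label{small}
C(K_2+1)\le\e\sqrt b,\qquad \mu^{-2}\le b .
\end{equation}
We only consider configurations with $\omega_-\le\omega\le\omega_+$ and $\|\nabla B_\omega\|_\infty+\|\nabla V\|_\infty\le K_2$; these have probability one. All assertions are gauge invariant, so we may take
\begin{equation}\label{gauge}
A(x)=x^\perp\int_0^1tB(tx)\,dt,\qquad x^\perp=(-x_2,x_1).
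\end{equation}
This potential is locally Lipschitz. Hence $C_0^\infty$ is a core for $H$, and $L^2_{\rm loc}$ solutions of $H\psi=E\psi$ lie in $H^2_{\rm loc}$.

Section \ref{sec:ladder} contains the basic inequality. Parts (a) and (b) of the theorem are proved in Sections \ref{sec:spec} and \ref{sec:loc}. Besides textbook facts, we quote only the Wegner estimate and the existence of generalized eigenfunctions. The appendix, which can be skipped, proves the Wegner bound in the form we use.

\section{A Weighted Bound from the Ladder Operators}\label{sec:ladder}

This section is deterministic. For $W=(2m+1)B+V-E$, the operator in the next theorem is $H-E$.

\begin{theorem}\label{ladder}
For each integer $m\ge0$ there is $C_*=C_*(m,K_0)$ with the following property. Let $0<\eta\le b$, and let $B,W$ be real Lipschitz functions on $\R^2$ with
$$
b\le B\le K_0b,\qquad \eta\le|W|\le\tfrac32B,\qquad C_*\big(\|\nabla B\|_\infty+\|\nabla W\|_\infty\big)\le\eta\sqrt b .
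$$
Let $F$ be real and smooth, with $|\nabla F|\le\frac12\sqrt b$. Then every compactly supported $\varphi\in H^2(\R^2)$ satisfies
\begin{equation}\label{weighted}
\eta\,\|e^F\varphi\|\le C_*\big\|e^F\big(\Pi^2-(2m+1)B+W\big)\varphi\big\| .
\end{equation}
\end{theorem}

\begin{proof}
By scaling we may assume $b=1$. Put $\theta=\|\nabla B\|_\infty+\|\nabla W\|_\infty$. In this proof constants depend only on $m$ and $K_0$.

\medskip\noindent\underline{Step 1: the ladder.}
From $[\Pi_1,\Pi_2]=iB$ we get
\begin{equation}\label{basic}
\|(\Pi_1\pm i\Pi_2)\varphi\|^2=\|\Pi\varphi\|^2\mp\int B|\varphi|^2,\qquad\varphi\in C_0^\infty .
\end{equation}
In particular $\|\Pi\varphi\|^2\ge\int B|\varphi|^2\ge\|\varphi\|^2$. Let $X$ be the completion of $C_0^\infty$ in the norm $\|\varphi\|_+=\|\Pi\varphi\|$, and let $\|\cdot\|_-$ be the dual norm, so that $X\subset L^2\subset X^*$. Set
$$
a=e^F(\Pi_1+i\Pi_2)e^{-F},\qquad \tilde a=e^F(\Pi_1-i\Pi_2)e^{-F}.
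$$
These differ from $\Pi_1\pm i\Pi_2$ by functions of modulus at most $\frac12$. So they map $X\to L^2$ and $L^2\to X^*$ with norm at most $2$. Moreover,
\begin{equation}\label{domain}
\varphi\in L^2\ \text{ and }\ \tilde a\varphi\in L^2\quad\Longrightarrow\quad\varphi\in X .
\end{equation}
Indeed, cutting off and mollifying approximates $\varphi$ in the graph norm of $\tilde a$, and the approximants are Cauchy in $X$ by \eqref{basic}.

For $0\le k\le m+1$ define
$$
w_k=W-2(m-k)B,\qquad T_k=\tilde aa+w_k:\ X\to X^* .
$$
Then $T_0=e^F(\Pi^2-(2m+1)B+W)e^{-F}$. Since $a\tilde a=\tilde aa+2B$, we have
\begin{equation}\label{shift}
T_{k+1}=a\tilde a+w_k .
\end{equation}
Also $|w_k|\ge d_k$, where $d_m=\eta$ and $d_k=\frac12$ for $k<m$. The last operator is coercive, because $W+B-|\nabla F|^2\ge-\frac34B$:
$$
\operatorname{Re}\langle\varphi,T_{m+1}\varphi\rangle=\|\Pi\varphi\|^2+\int\big(W+B-|\nabla F|^2\big)|\varphi|^2\ge\tfrac14\|\varphi\|_+^2 .
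$$
By the Lax--Milgram lemma, $T_{m+1}^{-1}:X^*\to X$ exists and has norm at most $4$.

\medskip\noindent\underline{Step 2: the descent.}
We show by downward induction that
\begin{equation}\label{claim}
\|\varphi\|_+\le M_k\|T_k\varphi\|_-\qquad\text{for all }\varphi\in X,
\end{equation}
with $M_{m+1}=4$ and $M_k=CM_{k+1}/d_k$. Let $k\le m$, $f=T_k\varphi$, and let $D=T_{m+1}-T_k=2(m+1-k)B$, a bounded function. Write $\varphi=g+\xi$ with $g=T_{m+1}^{-1}f$. Then $\|g\|\le4\|f\|_-$ and
\begin{equation}\label{xi}
\tilde aa\xi+w_k\xi=Dg .
\end{equation}
By \eqref{domain}, $a\xi\in X$. Applying $a$ to \eqref{xi} and using \eqref{shift} gives
$$
T_{k+1}\,a\xi=aDg-[a,w_k]\xi .
$$
The commutator is a function of modulus $|\nabla w_k|\le C\theta$. Thus \eqref{xi} and the induction hypothesis yield
$$
d_k\|\xi\|\le\|Dg\|+2\|a\xi\|_+\le CM_{k+1}\big(\|g\|+\theta\|\xi\|\big).
$$
Only one of the $d_k$ can be small, so $M_{k+1}/d_k\le C/\eta$ at every step. As $\theta\le\eta/C_*$, the last term can be absorbed on the left if $C_*$ is large. Hence $\|\varphi\|\le CM_{k+1}d_k^{-1}\|f\|_-$, and \eqref{claim} follows from $\varphi=T_{m+1}^{-1}(f+D\varphi)$.

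Finally $M_0\le C/\eta$, and \eqref{claim} for $k=0$, applied to $e^F\varphi$, implies \eqref{weighted}.
\end{proof}

\section{Location of the Spectrum}\label{sec:spec}

We prove Theorem \ref{main}(a). For $m\in\{n,n+1\}$ let
$$
e_m(x)=(2m+1)B_\omega(x)+V(x)
$$
be the local Landau level. The random part of the field is at most $\sum_k\sigma^{(k)}\le2C_{\rm ran}$ in modulus, also for $\omega_\pm$. So the periodic function $(2m+1)B_{\rm det}+V$ is within $C$ of the $CK_2$-Lipschitz function $e_m$, and its oscillation is at most $C(K_2+1)$. It follows that $E_m^+-E_m^-\le C(K_2+1)$. Since $u\ge0$, we obtain from \eqref{small}
\begin{equation}\label{width}
E_m^-\le e_m(x)\le E_m^+\le E_m^-+b/2 .
\end{equation}
As $e_{n+1}-e_n=2B_\omega$, this gives $b\le E_{n+1}^--E_n^+\le2B_\omega(x)$ for all $x$. In particular $I_n\neq\emptyset$.

\subsection{The Gap}

Let $E_n^++\e\le E\le E_{n+1}^--\e$. Take $m=n$ if $E$ is in the left half of this interval, and $m=n+1$ otherwise. Then $\e\le|e_m-E|\le B_\omega+b/2\le\frac32B_\omega$ everywhere. By \eqref{small}, Theorem \ref{ladder} applies with $W=e_m-E$, $\eta=\e$ and $F=0$. It gives $\e\|\varphi\|\le C_*\|(H-E)\varphi\|$ on a core, so $E\notin\sigma(H)$.

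\subsection{Spectrum near the Edges}

Choose $x_0$ where $(2n+1)B_{\omega_+}+V$ attains its maximum $E_n^+$. Only finitely many variables of each scale affect $B_\omega(x_0)$, and $\sum_k\sigma^{(k)}<\infty$. Hence $|e_n(x_0)-E_n^+|<\e/2$ with positive probability. Fix such an $\omega$ for which $\sigma(H)=\Sigma$, and move the origin to $x_0$.

In the gauge \eqref{gauge} we have $\Pi=\Pi_0-\alpha$, where $\Pi_0=-i\nabla-\frac12B(0)x^\perp$, $|\alpha|\le K_2|x|^2$ and $|\nabla\cdot\alpha|\le K_2|x|$. The function $\varphi=(x_1-ix_2)^ne^{-B(0)|x|^2/4}$ satisfies $\Pi_0^2\varphi=(2n+1)B(0)\varphi$. Therefore
$$
(H-e_n(0))\varphi=\big(-2\alpha\cdot\Pi_0+i\nabla\cdot\alpha+|\alpha|^2+V-V(0)\big)\varphi .
$$
By scaling and \eqref{small}, the norm of the right side is at most
$$
C\big(K_2b^{-1/2}+K_2^2b^{-2}\big)\|\varphi\|\le\tfrac12\e\|\varphi\| .
$$
Thus $\dist(E_n^+,\Sigma)<\e$. The same argument with $\omega_-$ and $n+1$ gives $\dist(E_{n+1}^-,\Sigma)<\e$. This proves part (a).

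\section{Localization}\label{sec:loc}

By part (a), it suffices to prove part (b) in the two intervals
$$
J=[E_n^+-\e,E_n^++\e]\quad(m=n),\qquad J=[E_{n+1}^--\e,E_{n+1}^-+\e]\quad(m=n+1).
$$
We treat them together. Note that $|J|\le1$ and $J\subset[b/2,K_1b]$ with $K_1=(2n+3)K_0+1$.

For $x\in\Z^2$ and an integer $r\ge0$, let $\Lambda_r(x)=\{y:|y-x|_\infty<r+\frac12\}$. Let $\|\psi\|_{x,r}$ be the $L^2$ norm of $\psi$ on this square, and let $H_{x,r}$ be the Dirichlet restriction of $H$ to it. By gauge invariance, $\sigma(H_{x,r})$ depends on $\omega$ only through the field in the square. Distances in $\Z^2$ are measured with $|\cdot|_\infty$. A \emph{solution} is a function $\psi\in H^2_{\rm loc}(\R^2)$ with $H\psi=E\psi$.

\subsection{The Wegner Estimate and Two Local Bounds}

The following is \cite[Theorem 3.1]{EH2}, as quoted in \cite{EH}.

\begin{theorem}\label{wegner}
Under (i)--(iii) there are constants $C_0,C_1,L^*$ such that, for all $\kappa,\eta\in(0,1]$, $E\in[b/2,K_1b]$ and $l=2r+1\ge L^*b^\kappa$, the expected number of eigenvalues of $H_{0,r}$ in $[E-\eta/2,E+\eta/2]$ is at most $C_0\eta\mu^{-2}l^{C_1(1/\kappa+\rho)}$.
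\end{theorem}

For $l\ge(L^*)^2$ we may take $\kappa=\min\{1,\ln l/(2\ln b)\}$, and then $l^{1/\kappa}\le lb^2$. By stationarity and $\mu^{-2}\le b$, there are thus constants $r_0$ and $q\ge33$ such that
\begin{equation}\label{W}
\PP\{\dist(E,\sigma(H_{x,r}))\le s\}\le s\,(br)^q\qquad(E\in J,\ r\ge r_0,\ 0<s\le\tfrac12).
\end{equation}

\begin{lemma}\label{local}
Let $\psi$ be a solution with $E\in J$, and let $r\ge6$.
\begin{itemize}
\item[(a)] If $\dist(E,\sigma(H_{x,r}))\ge s$ with $0<s\le1$, then
$\|\psi\|_{x,r}\le bs^{-1}\sum_{|y-x|_\infty=r}\|\psi\|_{y,0}$.
\item[(b)] If $|e_m-E|\ge\e$ on $\Lambda_r(x)$, then $\|\psi\|_{x,0}\le e^{-\sqrt b\,r/4}\|\psi\|_{x,r}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma=\Lambda_r(x)\setminus\overline{\Lambda_{r-1}(x)}$. Take cutoffs $\chi\in C_0^\infty(\Lambda_r(x))$, equal to $1$ near $\overline{\Lambda_{r-1}(x)}$, and $\zeta\in C_0^\infty(\Gamma)$, equal to $1$ near $\operatorname{supp}\nabla\chi$, with derivatives bounded uniformly in $r$. Testing the equation with $\zeta^2\psi$ gives
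$$
\|\Pi(\zeta\psi)\|^2=\int\big((E-V)\zeta^2+|\nabla\zeta|^2\big)|\psi|^2\le Cb\|\psi\|_{L^2(\Gamma)}^2 .
$$
So the function $(H-E)(\chi\psi)=-2i\nabla\chi\cdot\Pi\psi-(\Delta\chi)\psi$, which is supported in $\Gamma$, satisfies
\begin{equation}\label{cut}
\|(H-E)(\chi\psi)\|\le C\sqrt b\,\|\psi\|_{L^2(\Gamma)} .
\end{equation}

(a) Since $\chi\psi$ is in the domain of $H_{x,r}$, \eqref{cut} gives $\|\psi\|_{x,r}\le(1+C\sqrt b/s)\|\psi\|_{L^2(\Gamma)}$. This implies the claim, as $b$ is large.

(b) Let $W$ be $e_m-E$ composed with the nearest point projection onto $\overline{\Lambda_r(x)}$. Then $W$ is $CK_2$-Lipschitz, and $\e\le|W|\le b$ on all of $\R^2$ by \eqref{width}. Apply Theorem \ref{ladder} to $\chi\psi$ with $\eta=\e$ and
$$
F(y)=-\tfrac12\sqrt b\,\big(1+|y-x|^2\big)^{1/2}.
$$
We have $F\ge-\frac34\sqrt b$ on $\Lambda_0(x)$ and $F\le-\frac12\sqrt b\,(r-\frac12)$ on $\Gamma$. With \eqref{cut} this yields
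$$
\|\psi\|_{x,0}\le C\e^{-1}\sqrt b\;e^{-\sqrt b\,(r-2)/2}\|\psi\|_{x,r}.
$$
By \eqref{small}, $C\e^{-1}\sqrt b\le b\le e^{\sqrt b/2}$. Since $(r-3)/2\ge r/4$, the claim follows.
\end{proof}

\subsection{Multiscale Analysis}\label{sec:msa}

Define scales by $L_{k+1}=N_kL_k$ with $N_k=\lfloor\sqrt{L_k}\rfloor$. Fix an integer $L_0\ge\max\{r_0,1+1/\delta\}$ so large that
\begin{equation}\label{scales}
\sum_{k\ge0}t_k\le\frac18,\qquad\text{where }\ t_k=\frac7{N_k}+\frac{4q\ln L_{k+1}}{L_k}.
\end{equation}
In particular $N_k\ge56$. Next fix $h\in(0,1]$ with $2c_vh^\tau(4L_0)^2\le L_0^{-30}$, and put
$$
c_n=c_uh/2 .
$$
None of these choices involves $b$, $\mu$ or $K_2$.

For each $E$ we define a sequence of random sets $S_k(E)\subset\Z^2$ of \emph{singular sites}. A site $x$ is in $S_0(E)$ if
$$
\omega_z^{(0)}\notin[\omega_-^{(0)}+h,\ \omega_+^{(0)}-h]\quad\text{for some $z\in\Z^2$ with }|z-x|_\infty<2L_0 .
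$$
It is in $S_{k+1}(E)$ if at least one of the following holds:
\begin{itemize}
\item[(R)] $\dist(E,\sigma(H_{x,r}))<(bL_{k+1})^{-3q}$ for some integer $r\in[L_k,L_{k+1}]$;
\item[(C)] $\Lambda_{L_{k+1}}(x)$ contains four points of $S_k(E)$ at mutual distances at least $4L_k$.
\end{itemize}
By induction, the set $\{E:x\in S_k(E)\}$ is open and depends only on the variables $\omega_z^{(j)}$ with $|z-x|_\infty<2L_k$. So the events below are measurable, and the sets belonging to sites at mutual distances at least $4L_k$ are independent.

\begin{lemma}\label{prob}
If $|x-y|_\infty\ge4L_k$, then $\PP\{\exists E\in J:\ x,y\in S_k(E)\}\le L_k^{-30}$.
\end{lemma}

\begin{proof}
For $k=0$ this follows from (iv) and the choice of $h$. For the step from $k$ to $k+1$, write $\ell=L_k$, $L=L_{k+1}\le\ell^{3/2}$ and $s=(bL)^{-3q}$. Either (C) holds at one of the two sites, or (R) holds at both.

The four points in (C) form two independent pairs. So the probability that (C) holds at $x$ for some $E\in J$ is at most $(3L)^8\ell^{-60}\le3^8L^{-32}$, and likewise at $y$.

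Choose at most $1/s$ points of $J$ such that every $E\in J$ is within $s$ of one of them. If (R) holds at both sites with the same $E$, then one of these points is within $2s$ of both $\sigma(H_{x,r})$ and $\sigma(H_{y,r'})$ for some $r,r'\in[\ell,L]$. By independence and \eqref{W}, this has probability at most
$$
s^{-1}\big(2sL(bL)^q\big)^2\le4L^{2-q}\le4L^{-31}.
$$
Finally, $2\cdot3^8L^{-32}+4L^{-31}\le L^{-30}$.
\end{proof}

\begin{lemma}\label{decay}
If $\psi$ is a solution with $E\in J$ and $x\notin S_k(E)$, then
$$
\|\psi\|_{x,0}\le e^{-\sqrt b\,L_k/8}\|\psi\|_{x,L_k}.
$$
\end{lemma}

\begin{proof}
We prove the bound with $\frac18$ replaced by $\gamma_k=\frac14-\sum_{i<k}t_i$. This suffices by \eqref{scales}.

If $x\notin S_0(E)$, then (ii) gives $B_{\omega_-}+\mu c_uh\le B_\omega\le B_{\omega_+}-\mu c_uh$ on $\Lambda_{L_0}(x)$. Hence $E_m^-+2\e\le e_m\le E_m^+-2\e$ there, and Lemma \ref{local}(b) applies.

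Now let $x\notin S_{k+1}(E)$, and write $\ell=L_k$, $N=N_k$, $L=N\ell$. Since (C) fails, a maximal $4\ell$-separated subset of $S_k(E)\cap\Lambda_L(x)$ has at most three points. Every point of $S_k(E)\cap\Lambda_L(x)$ is at distance less than $4\ell$ from one of them. Therefore $S_k(E)$ meets at most $24$ of the shells
$$
\{y\in\Z^2:|y-x|_\infty=j\ell\},\qquad 1\le j\le N-1 .
$$
For each of the other shells, combine Lemma \ref{local}(a), which applies because (R) fails, with the induction hypothesis at the $8j\ell$ points of the shell. This gives
$$
\|\psi\|_{x,j\ell}\le(bL)^{4q}e^{-\gamma_k\sqrt b\,\ell}\,\|\psi\|_{x,(j+1)\ell}.
$$
Use this for $N-25$ values of $j$, and use $\|\psi\|_{x,j\ell}\le\|\psi\|_{x,(j+1)\ell}$ for the remaining $j\in\{0,\dots,N-1\}$. Since $\ln(bL)\le\sqrt b\ln L$ and $25\gamma_k\le7$, we obtain
$$
\|\psi\|_{x,0}\le e^{-\sqrt b\,(N-25)(\gamma_k\ell-4q\ln L)}\|\psi\|_{x,L}\le e^{-\sqrt b\,(\gamma_k-t_k)L}\|\psi\|_{x,L}.
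$$
This is the claim for $k+1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}

The square $\Lambda_{2L_{k+2}}(0)$ contains at most $CL_k^9$ pairs of sites. By Lemma \ref{prob} and the Borel--Cantelli lemma, almost surely the following holds for all large $k$ and all $E\in J$: any two points of $S_k(E)$ in this square are at distance less than $4L_k$. Fix such an $\omega$.

Let $\psi\ne0$ be a solution with $E\in J$ and
\begin{equation}\label{poly}
(1+|x|^2)^{-1}\psi\in L^2(\R^2).
\end{equation}
Pick $x_0\in\Z^2$ with $\|\psi\|_{x_0,0}>0$. By Lemma \ref{decay} and \eqref{poly}, $x_0\in S_k(E)$ for all large $k$. So for large $k$, no site $y$ with $5L_k\le|y|_\infty\le2L_{k+2}$ belongs to $S_k(E)$. At all such sites Lemma \ref{decay} gives
$$
\|\psi\|_{y,0}\le e^{-\sqrt b\,L_k/16}\max_{|y'-y|_\infty\le L_k}\|\psi\|_{y',0}.
$$
Given a distant site $y$, choose $k$ with $L_{k+1}\le|y|_\infty<L_{k+2}$. We can iterate the last inequality $\lfloor|y|_\infty/(2L_k)\rfloor\ge|y|_\infty/(3L_k)$ times, since all sites that occur are within $|y|_\infty/2$ of $y$. With \eqref{poly} we get
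$$
\|\psi\|_{y,0}\le C_\psi|y|_\infty^2\,e^{-\sqrt b\,|y|_\infty/48}.
$$
Thus $\psi\in L^2$ and $E$ is an eigenvalue. Kato's inequality $\Delta|\psi|\ge(V-E)|\psi|$ and the local bound for subsolutions turn this estimate into the pointwise bound of the theorem. The argument applies in particular to every eigenfunction with eigenvalue in $J$.

By the diamagnetic inequality, $(1+|x|^2)^{-1}e^{-H}$ is a Hilbert--Schmidt operator. Under this condition, the generalized eigenfunction expansion \cite{PSW} provides a nonzero solution satisfying \eqref{poly} for every $E$ outside a set whose spectral projection is zero. Hence the spectral measure in $J$ is carried by the countable set of eigenvalues. \qed

\appendix
\section{A Direct Proof of the Wegner Bound}

We prove \eqref{W} for all $r\ge1$ without using Theorem \ref{wegner}. The strategy, a lower bound on the current followed by two integrations by parts, is that of \cite{EH2,EH3}. We shorten it by working with a stream function. Let $\Lambda=\Lambda_r(0)$ and $l=2r+1$.

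\medskip\noindent\underline{Step 1: each eigenfunction feels some variable.}
Let $\psi$ be a normalized eigenfunction of $H_{0,r}$ with eigenvalue at most $E+1$. Extend its current $j_\psi=2\operatorname{Re}\bar\psi\,\Pi\psi$ by zero. Testing the equation with $\zeta\psi$ for real $\zeta\in C_0^\infty(\R^2)$ shows that $\nabla\cdot j_\psi=0$ on $\R^2$. So $j_\psi=(\partial_2M,-\partial_1M)$ with $M\in W^{1,1}$ vanishing outside $\Lambda$. For every Lipschitz vector field $\alpha$,
\begin{equation}\label{stream}
\int\alpha\cdot j_\psi=\int M\,\nabla\times\alpha .
\end{equation}

We have $\|\nabla|\psi|\|\le\|\Pi\psi\|\le C\sqrt b$. By Hardy's inequality, at least half of the mass of $\psi$ lies at distance at least $cb^{-1/2}$ from $\partial\Lambda$. Hence $|\psi(x_0)|\ge1/(2l)$ at some point $x_0$ at such a distance. Center the gauge \eqref{gauge} at $x_0$ and measure lengths in units of $b^{-1/2}$. The coefficients of the equation are then bounded by $C$ on the unit disc. Interior elliptic estimates show that $\psi$ is $C^1$ and that, in the original units,
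$$
|\psi|\le C\sqrt b,\qquad|\Pi\psi|\le Cb,\qquad|\nabla M|\le Cb^{3/2}\qquad\text{for }|x-x_0|\le cb^{-1/2}.
$$
On the disc $D$ of radius $R=c/(bl)$ about $x_0$, we therefore have $|\psi|\ge1/(4l)$ and $|\nabla\ln|\psi||\le C/R$. On this disc $j_\psi=2|\psi|^2(\nabla\arg\psi-A)$.

Let $\zeta\ge0$ be a fixed bump function rescaled to $D$, and take $\alpha=|\psi|^{-2}(-\partial_2\zeta,\partial_1\zeta)$ in \eqref{stream}. The left side equals $2\int B\zeta\ge cbR^2$, while $|\nabla\times\alpha|\le Cl^2R^{-2}$. It follows that $\sup_D|M|\ge cb^{-1}l^{-4}$. By the bound on $\nabla M$, there is a disc $D'\subset\Lambda$ of radius $cb^{-5/2}l^{-4}$ on which $M$ has one sign and $|M|\ge cb^{-1}l^{-4}$.

Fix the least $k$ for which $4\cdot2^{-k}/\delta$ is below this radius. It is not random, and $2^k\le(bl)^C$. For the at most $(bl)^C$ points $z\in\Lambda\cap(2^{-k}\Z)^2$ put
$$
\beta_z=u(2^k(\cdot-z)),\qquad\alpha_z(x)=\mu\Big(0,\int_{-\infty}^{x_1}\beta_z(t,x_2)\,dt\Big).
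$$
Then $|\alpha_z|\le C$, $\nabla\times\alpha_z=\mu\beta_z$ and $\int\beta_z\ge c_u4^{-k}$. One of the $\beta_z$ is supported in $D'$. For this $z$, \eqref{stream} and $\mu^{-2}\le b$ give
\begin{equation}\label{speed}
\Big|\int\alpha_z\cdot j_\psi\Big|\ge(bl)^{-C}.
\end{equation}

\medskip\noindent\underline{Step 2: averaging.}
Fix $z$ and vary only $t=\omega_z^{(k)}$. Up to a gauge transformation, $H_{0,r}$ is $H(t)=(-i\nabla-A'-t\alpha_z)^2+V$ with $A'$ independent of $t$. By Rellich's theorem its eigenvalues form analytic branches $\lambda_i(t)$. On each eigenspace, the derivatives $\lambda_i'$ are the eigenvalues of the form $\psi\mapsto-\int\alpha_z\cdot j_\psi$. Put
$$
Y_z=\sum_{i:\,|\lambda_i-E|\le s}(\lambda_i')^2 .
$$
By \eqref{speed}, $\max_zY_z\ge(bl)^{-C}$ on the event in \eqref{W}.

Choose $G\in C^2(\R)$, vanishing on $[E+2s,\infty)$, with
$$
{\bf 1}_{[E-s,E+s]}\le-G''\le{\bf 1}_{[E-2s,E+2s]} .
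$$
Then $G'$ is nonincreasing and $0\le G'\le4s$. The diamagnetic bound on the heat kernel at time $1/b$ shows that at most $Cbl^2$ eigenvalues lie below $E+1$. So $\Phi(t)=\sum_iG(\lambda_i(t))$ is a $C^2$ function with $|\Phi|\le Csb^2l^2$.

The form $H(t)-\|\alpha_z\|_\infty^2t^2$ is concave in $t$. By the variational principle, so is the sum of its $N$ lowest eigenvalues. Numbering the eigenvalues increasingly, we get $\sum_{i\le N}\lambda_i''\le CN$ for all $N$ and almost every $t$. Summation by parts gives
$$
\sum_iG'(\lambda_i)\lambda_i''\le C\sum_iG'(\lambda_i)\le Csbl^2 .
$$
Consequently $Y_z\le-\sum_iG''(\lambda_i)(\lambda_i')^2\le-\Phi''+Csbl^2$. Integrate against $v^{(k)}(t)$ and move both derivatives onto the density. By (iii),
$$
\mathbb E\,Y_z\le Csb^2l^2e^{2\rho k}\le s(bl)^C .
$$
Markov's inequality and a sum over $z$ prove \eqref{W}. \qed

\end{document}
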